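# The sharp constant in the quantum weak energy inequality for Dirac fields in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fewster and Verch proved that the energy density of a free Dirac field, averaged along a timelike curve against the square of a test function, is bounded below over Hadamard states. We prove a sharp form of this inequality. For a weight $f$ with $\sqrt f\in H^2$, the lower bound is $-\frac{17}{540\pi^2}\int|(\sqrt f)''|^2$ up to a lower-order term, which is absent for inertial observers in Minkowski space. The constant is optimal in every four-dimensional globally hyperbolic spacetime, along every timelike curve, and for every mass. The best previous constant was $\frac1{12\pi^2}=\frac{45}{540\pi^2}$. We also show that every nonnegative compactly supported $C^{3,1}$ weight has a finite bound, and that this Hölder class is optimal.

## 1. Introduction

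Let $M$ be a four-dimensional, oriented, time-oriented, globally hyperbolic spacetime with a spin structure, carrying the free Dirac field of mass $m\ge0$. Let $\gamma:I\to M$ be a smooth future-directed timelike curve, parametrised by proper time on an open interval $I$. Fix a Hadamard reference state $\omega_0$.

For a Hadamard state $\omega$, let $\rho_\omega(t)$ be the expected energy density along $\gamma$, normal ordered with respect to $\omega_0$. For a compactly supported weight $f$, put
$$E(f)=\inf_{\omega\ \mathrm{Hadamard}}\int f(t)\rho_\omega(t)\,dt .$$
The *flat case* means that $M$ is Minkowski space, $\gamma$ is a complete inertial worldline, and $\omega_0$ is the vacuum. We write $\|\cdot\|$ for the $L^2$ norm.

### Previous results

Fewster and Verch [1, Theorem 4.1] proved that $E(g^2)>-\infty$ for real $g\in C_c^\infty$. They left open the optimal bound, and whether the restriction to squares of smooth functions is necessary.

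In the flat case, Fewster and Mistry [2] proved
$$E(g^2)\ge-\frac1{12\pi^2}\|g''\|^2. \tag{1}$$
For $m>0$ they also gave a mass-dependent refinement, which has the same constant in the limit of short sampling times. Dawson and Fewster [3] obtained an explicit bound in curved spacetime that reduces to the bound of [2] in the flat case. Smith [4] removed its dependence on a reference state.

Optimal bounds are known for conformal fields in two dimensions [5, 6, 7]. In four dimensions, recent work on bosonic fields [8, 9] computes and optimises lower-order terms along stationary worldlines, but leaves the leading constant unchanged. To my knowledge, the constant in (1) has not been improved, and no optimal leading constant was known for an energy density in four dimensions.

### New results

Put
$$c_*=\frac{17}{540\pi^2}.$$

**Theorem 1 (sharp inequality).** *Let $J\subset I$ be a compact interval of positive length.*

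*(a) There is $C_J<\infty$ such that, for every nonnegative $g\in H^2(\mathbb R)$ supported in $J$,*
$$E(g^2)\ge-c_*\|g''\|^2-C_J\|g'\|^2. \tag{2}$$

*(b) In the flat case, (2) holds with $C_J=0$ for every $m\ge0$.*

*(c) For every choice of $M,\gamma,m,\omega_0$ and $J$, the constant $c_*$ is optimal. If it is replaced by any $c<c_*$, then for every value of $C_J$ inequality (2) fails for some smooth $g\ge0$ supported in $J$.*

The lower bound comes from a family of inequalities indexed by reparametrisations of the worldline. For a smooth function $u$ with $u'>0$, let
$$S=\frac{u'''}{u'}-\frac32\Big(\frac{u''}{u'}\Big)^2,\qquad
Q(g,u)=\int\Big[5g''^2+S\,(6gg''-4g'^2)+2S^2g^2\Big]dt .$$

**Theorem 2 (refined bounds).** *In the flat case, for every $m\ge0$, every real $g\in C_c^\infty(\mathbb R)$ and every such $u$,*
$$E(g^2)\ge-\frac{Q(g,u)}{60\pi^2}. \tag{3}$$
*If also $g\ge0$, then for every $p\in\mathbb R$,*
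$$E(g^2)\ge-\frac1{60\pi^2}\left[(5-6p+2p^2)\|g''\|^2+\frac{p(3p-2)(p^2-2p+2)}6\int_{g>0}\frac{g'^4}{g^2}\,dt\right]. \tag{4}$$

The value $p=0$ gives (1), and $p=2/3$ gives $c_*$. Inequality (3) strictly improves (1) for every real $g\ne0$, including those that change sign. Indeed, take $u=\tan(\kappa t)$ near $\operatorname{supp}g$, with $\kappa>0$ small. Then $S=2\kappa^2$ and
$$Q=5\|g''\|^2-20\kappa^2\|g'\|^2+8\kappa^4\|g\|^2<5\|g''\|^2 .$$

**Theorem 3 (admissible weights).** *For all $M,\gamma,m,\omega_0$, we have $E(f)>-\infty$ for every nonnegative $f\in C_c^{3,1}(I)$. In the massless flat case there is a nonnegative compactly supported $f\in\bigcap_{\alpha<1}C^{3,\alpha}$ with $E(f)=-\infty$.*

The renormalised energy density differs from $\rho_\omega$ by a smooth state-independent function, so Theorem 1(a), Theorem 1(c) and Theorem 3 hold for it too.

Theorem 1 determines the best constant in terms of $g=\sqrt f$. It does not compute $E(f)$ for each individual weight. I also do not determine the best constant when $g$ is allowed to change sign.

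### Method

We split the field into positive and negative frequencies as in [2, 3], but with respect to a new time $u$. Reparametrisation is Flanagan's idea [5] in two dimensions, where it is a conformal symmetry and the optimal choice is $u'=1/f$. In four dimensions it is not a spacetime symmetry, but the resulting bound can still be evaluated exactly. The choice that gives the sharp constant is $u'=f^{-1/3}$.

For optimality we construct Hadamard states whose rescaled energy densities approach $-17/(960\pi^2t^4)$ on compact subsets of $t>0$. We test them on near-extremisers of Rellich's inequality.

## 2. Two-point functions on the worldline

We use the notation
$$\hat\phi(k)=\int e^{ikt}\phi(t)\,dt,\qquad \langle k\rangle=(1+k^2)^{1/2},\qquad x=t-s,\qquad T=\tfrac12(t+s).$$
Thus $\partial_x=\frac12(\partial_t-\partial_s)$. For a kernel $w$, put $w[\phi]=\iint\overline{\phi(t)}\,w(t,s)\,\phi(s)\,dt\,ds$.

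Take the Dirac matrices in a standard representation, so that the adjoint field is $\Psi^+=\Psi^\dagger\gamma_0$. Let $\psi_A(t)$, $A=1,\dots,4$, be the components of $\Psi(\gamma(t))$ in a spin frame covering a Fermi–Walker transported tetrad with $e_0=\dot\gamma$. We use three published facts.

**(H1) Microlocal spectrum condition** ([10]; [1, §2.3]). A state is Hadamard if and only if the wave-front set of its two-point function consists of the points $(z,\xi;z',-\xi')$ with $\xi$ nonzero, future-directed and null, and $(z',\xi')$ on the null bicharacteristic through $(z,\xi)$. The two-point functions of two Hadamard states differ by a smooth kernel.

No null covector annihilates $\dot\gamma$, so these two-point functions pull back to $I\times I$. The pull-back preserves positivity [12, Theorem 2.2]. Define
$$W^+_{AB}(t,s)=\omega_0\big(\psi_A(t)\psi_B(s)^*\big),\qquad W^-_{AB}(t,s)=\omega_0\big(\psi_B(s)^*\psi_A(t)\big),\qquad w^\pm=\operatorname{tr}W^\pm .$$
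For a Hadamard state $\omega$, the kernel
$$K(t,s)=\sum_A(\omega-\omega_0)\big(\psi_A(s)^*\psi_A(t)\big)$$
is smooth. The anticommutator is state independent, so the two traced two-point functions of $\omega$ are $w^-+K$ and $w^+-K$. Their positivity gives
$$-w^-[\phi]\le K[\phi]\le w^+[\phi]\qquad(\phi\in C_c^\infty(I)). \tag{5}$$

**(H2) Energy density** ([3, Lemma 4]; [4, §2.4]). In the Fermi–Walker frame the spin-connection terms cancel, and
$$\rho_\omega=i\,\partial_xK\big|_{x=0}. \tag{6}$$

**(H3) Hadamard expansion** ([10, 11]; [4, §2.3]). Let $\Gamma(z,z')$ be the squared geodesic distance, positive at timelike separation. Let $\Gamma_\pm$ denote the boundary value $\Gamma\mp i0\,(\tau(z)-\tau(z'))$, where $\tau$ is a time function. Near any point of the diagonal, the kernels $\omega_0(\Psi(z)\Psi^+(z'))$ (upper sign) and $\omega_0(\Psi^+(z')\Psi(z))$ (lower sign) equal
$$\pm\,(i\gamma^a\nabla_a+m)\Big(-\frac{\mathsf U}{4\pi^2\Gamma_\pm}+\mathsf V\log(-\Gamma_\pm)\Big)\quad\text{modulo }C^4 .$$
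Here $\mathsf V$ is a smooth truncation of the Hadamard series. The kernel $\mathsf U$ is the spinor parallel propagator times the square root of the van Vleck determinant. In particular, $\mathsf U=1$ and $\nabla\mathsf U=0$ on the diagonal.

In the flat case the mode expansion gives
$$w^\pm[\phi]=\frac1{\pi^2}\int_m^\infty k\sqrt{k^2-m^2}\,|\hat\phi(\pm k)|^2dk\le\frac1{\pi^2}\int_0^\infty k^2|\hat\phi(\pm k)|^2dk. \tag{7}$$
If also $m=0$, then $W^\pm$ equals
$$W^\pm_\flat=\frac{1_4}{4\pi^2}\int_0^\infty k^2e^{\mp ikx}dk=\pm\frac{i\,1_4}{2\pi^2(x\mp i0)^3}.$$
The following lemma compares the general case with this one.

**Lemma 4.** *Let $t_0\in I$.*

*(i) There are a bounded open interval $I_1\ni t_0$ and a constant $C$ such that, for $\phi\in C_c^\infty(I_1)$,*
$$w^\pm[\phi]\le\frac1{\pi^2}\int_0^\infty(k^2+C)|\hat\phi(\pm k)|^2dk+C\int_{\mathbb R}\langle k\rangle^{-4}|\hat\phi(k)|^2dk .$$

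*(ii) Put $W^\pm_\lambda(t,s)=\lambda^3W^\pm(t_0+\lambda t,t_0+\lambda s)$. For $\phi\in C_c^\infty(\mathbb R;\mathbb C^4)$, the functions $W^\pm_\lambda\phi$ converge to $W^\pm_\flat\phi$ in $C^1$ on compact sets as $\lambda\downarrow0$.*

*Proof.* We first show that near $(t_0,t_0)$,
$$W^\pm=\pm\,\alpha\,(x\mp i0)^{-3}\pm\beta\log(x\mp i0)+r^\pm, \tag{8}$$
where $\alpha,\beta$ are smooth matrix functions of $(t,s)$, the remainders $r^\pm$ are $C^4$, and
$$\alpha(t,t)=\frac{i\,1_4}{2\pi^2},\qquad \operatorname{tr}\alpha=\frac{2i}{\pi^2}+O(x^2). \tag{9}$$

On $\gamma\times\gamma$ we have $\Gamma=x^2h$, where $h$ is smooth and symmetric and $h(t,t)=1$. Hence $h=1+O(x^2)$. Also $\nabla^a\Gamma=2xn^a$, where $n$ is smooth and $n(t,t)=e_0$. The identity $\nabla^a\Gamma\nabla_a\Gamma=4\Gamma$ gives $n^an_a=h$. The spatial components of $n$ are $O(x)$, so $n^0=1+O(x^2)$. Since $\nabla\mathsf U$ vanishes on the diagonal and the spin connection is traceless, $\mathsf U=1+x\Sigma(T)+O(x^2)$ with $\operatorname{tr}\Sigma=0$.

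For $x\ne0$ the two points are timelike separated, and (H3) gives (8) with
$$\alpha=\left[\frac{i\,n^a\gamma_a\mathsf U}{2\pi^2h^2}-\frac{x\,(i\gamma^a\nabla_a+m)\mathsf U}{4\pi^2h}+\frac{2ix^2n^a\gamma_a\mathsf V}{h}\right]\gamma_0 .$$
Now
$$\operatorname{tr}(n^a\gamma_a\mathsf U\gamma_0)=4n^0+x\operatorname{tr}\Sigma+O(x^2)=4+O(x^2).$$
The second term of $\alpha$ has trace $O(x^2)$, because $\nabla\mathsf U=O(x)$ and $\operatorname{tr}\gamma_0=0$. This proves (9).

The two sides of (8) therefore differ by a distribution supported on $x=0$. After multiplication by a cutoff, its Fourier transform is a polynomial in the variable $\xi$ dual to $x$. By (H1), the one-sided wave-front sets of the explicit terms, and the Riemann–Lebesgue lemma for $r^\pm$, this polynomial tends to zero as $\xi\to\mp\infty$. So it vanishes, and (8) holds as an identity of distributions.

(i) Take the upper sign; the other case is its mirror image. By (8) and (9), on a small square $I_1\times I_1$,
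$$w^+-\operatorname{tr}W^+_\flat=a_1(t,s)\kappa_1(x)+a_2(t,s)\kappa_2(x)+r(t,s).$$
Here $a_j\in C_c^\infty(\mathbb R^2)$, $r\in C_c^4(\mathbb R^2)$, $\kappa_1=(x-i0)^{-1}$, and $\kappa_2$ is $\log(x-i0)$ times a cutoff.

Put $v(k)=(1+\max(-k,0))^{-2}$. Then $|\hat\kappa_j|\le Cv^2$ and $v(k+l)\le(1+|l|)^2v(k)$. Expanding $a_j$ in plane waves and applying Cauchy–Schwarz gives
$$|(a_j\kappa_j)[\phi]|\le C\|v\hat\phi\|^2\iint|\hat a_j(l,l')|(1+|l|)^2(1+|l'|)^2\,dl\,dl'\le C'\|v\hat\phi\|^2 .$$
Since $\langle l\rangle^2\langle l'\rangle^2\hat r(l,l')\in L^2$, we also have $|r[\phi]|\le C\|\langle k\rangle^{-2}\hat\phi\|^2$. These estimates prove (i).

(ii) Rescale (8). The coefficient $\alpha(t_0+\lambda t,t_0+\lambda s)$ converges to $\alpha(t_0,t_0)$ locally with all derivatives. The other terms carry a factor $\lambda^3$ or $\lambda^3\log\lambda$. If $x$ is used as the integration variable, derivatives in $t$ fall only on $\phi$, $\alpha$, $\beta$ and $r^\pm$. This proves (ii). ∎

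## 3. The reparametrised inequality

Let $g\in C_c^\infty(I)$ be real, and let $u$ be smooth with $u'>0$. Put
$$\phi_\mu=g\,u'e^{-i\mu u},\qquad F(\mu,k)=\int g\,u'e^{i(\mu u+kt)}dt=\hat\phi_{-\mu}(k)=\overline{\hat\phi_\mu(-k)} .$$

**Lemma 5.** *We have*
$$E(g^2)\ge-\frac1{2\pi}\int_0^\infty\mu\,\big(w^-[\phi_\mu]+w^+[\phi_{-\mu}]\big)\,d\mu .$$

For $u(t)=t$ this is the bound of [3].

*Proof.* Define $L\in C_c^\infty(\mathbb R^2)$ by $L(u(t),u(s))=g(t)g(s)K(t,s)$, extended by zero. Then
$$K[\phi_\mu]=\iint e^{i\mu(y-y')}L(y,y')\,dy\,dy' .$$
Fourier inversion and (6) give
$$\frac1{2\pi}\int_{\mathbb R}\mu K[\phi_\mu]\,d\mu=\int\frac i2(\partial_y-\partial_{y'})L\Big|_{y'=y}dy=\int g^2\rho_\omega\,dt .$$
In the last step the Jacobian cancels the factor $1/u'$ from the derivative, and the terms containing $g'$ cancel on the diagonal. Now use the lower bound in (5) for $\mu>0$ and the upper bound for $\mu<0$. ∎

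To evaluate this bound we need an expansion of the smooth symmetric function
$$R(t,s)=\frac{x^2\,u'(t)u'(s)}{(u(t)-u(s))^2}.$$
With $S$ and $S''$ evaluated at the midpoint $T$, it is
$$R=1+\frac S6x^2+\Big(\frac{S^2}{60}+\frac{S''}{240}\Big)x^4+O(x^6). \tag{10}$$

To prove (10), note that $R$ and $S$ are unchanged when a Möbius map is applied to $u$. So we may assume $u(T+y)=y+c_3y^3+c_4y^4+c_5y^5+O(y^6)$. Then $S(T)=6c_3$ and $S''(T)=120c_5-144c_3^2$. With $y=x/2$,
$$R=\left(\frac{1+3c_3y^2+5c_5y^4}{1+c_3y^2+c_5y^4}\right)^2+O(y^6)=1+c_3x^2+\frac{c_5}2x^4+O(x^6),$$
which is (10).

**Lemma 6.** *Let $A_n=\int_0^\infty\!\int_0^\infty\mu\,k^n|F(\mu,k)|^2\,dk\,d\mu$. Then*
$$A_0=\pi\int\Big(\frac{g'^2}2-\frac{Sg^2}6\Big)dt,\qquad A_2=\frac\pi{60}\,Q(g,u).$$

*Proof.* Insert $e^{-\varepsilon(\mu+k)}$ and use monotone convergence:
$$A_n=\lim_{\varepsilon\downarrow0}\ n!\,i^{n+3}\iint\frac{g(t)g(s)u'(t)u'(s)}{(u(t)-u(s)+i\varepsilon)^2(x+i\varepsilon)^{n+1}}\,dt\,ds .$$
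Combine the denominators using
$$\frac1{\zeta^2\eta^{n+1}}=(n+1)(n+2)\int_0^1\frac{\theta(1-\theta)^n\,d\theta}{(\theta\zeta+(1-\theta)\eta)^{n+3}} .$$
The new denominator is a power of $u_\theta(t)-u_\theta(s)+i\varepsilon$, where $u_\theta=\theta u+(1-\theta)\,\mathrm{id}$. Since $u_\theta'>0$, the difference $u_\theta(t)-u_\theta(s)$ can be used as a coordinate, and it equals $x$ times a smooth positive function. We may therefore let $\varepsilon\downarrow0$ uniformly in $\theta$, factor out that positive function, and undo the $\theta$-integral. The result is
$$A_n=n!\,i^{n+3}\int\frac{G(x)}{(x+i0)^{n+3}}\,dx,\qquad G(x)=\int g(T+\tfrac x2)\,g(T-\tfrac x2)\,R\,dT .$$

The function $G$ is even, smooth and compactly supported. Let $G_j$ be its Taylor coefficients at $0$. For even $n$ the principal-value part of the integral vanishes, and the delta-function part equals $-i\pi G_{n+2}$. Thus $A_0=-\pi G_2$ and $A_2=2\pi G_4$.

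The $x^2$ coefficient of $g(T+\frac x2)g(T-\frac x2)$ is $\frac14(gg''-g'^2)$. The integral of its $x^4$ coefficient is $\frac1{24}\|g''\|^2$. By (10),
$$G_2=\int\Big(-\frac{g'^2}2+\frac{Sg^2}6\Big)dt,$$
$$G_4=\int\Big[\frac{g''^2}{24}+\frac{S(gg''-g'^2)}{24}+\Big(\frac{S^2}{60}+\frac{S''}{240}\Big)g^2\Big]dt .$$
Since $\int S''g^2=2\int S(gg''+g'^2)$, we get $G_4=Q(g,u)/120$. ∎

## 4. Proofs of the lower bounds

### Proof of Theorem 2

Lemma 5 and (7) give $E(g^2)\ge-A_2/\pi^3$. By Lemma 6, this is (3).

Now let $g\ge0$. Choose $u_\varepsilon$ with $u_\varepsilon'=(g+\varepsilon)^{-p}$, and put
$$q=p-\frac{p^2}2,\qquad b_\varepsilon=\frac{g'^2}{g+\varepsilon},\qquad b=\frac{g'^2}g\,1_{\{g>0\}} .$$
The Schwarzian derivative of $u_\varepsilon$ satisfies
$$(g+\varepsilon)S_\varepsilon=-pg''+qb_\varepsilon .$$
Taylor's formula and $g\ge0$ give $g'^2\le2\|g''\|_\infty\,g$, so $0\le b_\varepsilon\le b\le2\|g''\|_\infty$. On $\{g=0\}$ we have $g'=0$ everywhere and $g''=0$ almost everywhere. Hence, boundedly and almost everywhere,
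$$gS_\varepsilon\to-pg''+qb,\qquad g'^2S_\varepsilon\to(-pg''+qb)\,b .$$

Integrating $\big(g'^3/(g+\varepsilon)\big)'=3g''b_\varepsilon-b_\varepsilon^2$ and letting $\varepsilon\downarrow0$ gives $\int g''b=\frac13\int b^2$. Therefore
$$
\begin{aligned}
\lim_{\varepsilon\downarrow0}Q(g,u_\varepsilon)&=\int\Big[5g''^2+(-pg''+qb)(6g''-4b)+2(-pg''+qb)^2\Big]dt\\
&=(5-6p+2p^2)\|g''\|^2+(1-q)\Big(\frac{4p}3-2q\Big)\|b\|^2 .
\end{aligned}\tag{11}
$$
The last coefficient equals $p(3p-2)(p^2-2p+2)/6$, which proves (4). ∎

### Proof of Theorem 1(a) and (b)

It suffices to treat smooth $g$, for all $J$. Indeed, mollification preserves nonnegativity, enlarges the support only slightly, and converges in $H^2$ and uniformly. The inequality for each fixed state then passes to the limit.

Take $p=2/3$, so $q=4/9$. The coefficient of $\|b\|^2$ in (11) vanishes, and that of $\|g''\|^2$ is $17/9$. By Lemma 6, as $\varepsilon\downarrow0$,
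$$\frac{A_2}{\pi^3}\to c_*\|g''\|^2,\qquad A_0\to\pi\Big(\frac12-\frac{p+q}6\Big)\|g'\|^2=\frac{17\pi}{54}\|g'\|^2. \tag{12}$$
This proves (b).

For (a), first suppose that $g$ is supported in an interval $I_1$ from Lemma 4(i). That lemma and Lemma 5 give
$$E(g^2)\ge-\frac{A_2}{\pi^3}-C(A_0+A_{\rm rem}),\qquad A_{\rm rem}=\int_{\mathbb R}\langle k\rangle^{-4}\int_0^\infty\mu|F(\mu,k)|^2\,d\mu\,dk, \tag{13}$$
with $C$ independent of $g$ and $u$.

For fixed $k$, the function $F(\cdot,k)$ is the Fourier transform of $ge^{ikt}$ regarded as a function of $u$. Cauchy–Schwarz and Plancherel give
$$\int_{\mathbb R}|\mu||F(\mu,k)|^2d\mu\le2\pi\Big(\int g^2u'\,dt\Big)^{1/2}\Big(\int\frac{g'^2+k^2g^2}{u'}\,dt\Big)^{1/2}.$$
For $u=u_\varepsilon$ we have $g^2u'\le g^{4/3}$ and $1/u'\le(\|g\|_\infty+\varepsilon)^{2/3}$. On a fixed bounded interval, both $\|g\|$ and $\|g\|_\infty$ are at most a constant times $\|g'\|$. Hence
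$$\limsup_{\varepsilon\downarrow0}A_{\rm rem}\le C\|g\|_\infty^{2/3}\,\|g\|_\infty^{1/3}\,\|g'\|\int\langle k\rangle^{-3}dk\le C'\|g'\|^2 .$$
Together with (12) and (13), this proves (2) for $g$ supported in $I_1$.

For general $J$, choose finitely many smooth $\chi_j\ge0$, each supported in an interval of this kind, with $\sum_j\chi_j^2=1$ near $J$. Then $E(g^2)\ge\sum_jE((\chi_jg)^2)$. Since $\sum_j\chi_j\chi_j'=0$ on $J$,
$$\sum_j\big((\chi_jg)''\big)^2=g''^2+2gg''\sum_j\chi_j\chi_j''+\sum_j(2\chi_j'g'+\chi_j''g)^2 .$$
Integrating the middle term by parts gives $\sum_j\|(\chi_jg)''\|^2\le\|g''\|^2+C\|g'\|^2$. Also $\sum_j\|(\chi_jg)'\|^2\le C\|g'\|^2$. Summing the local inequalities proves (a). ∎

The same proof with $u(t)=t$ needs no sign condition. It gives the following form of the bound of [3]:
$$E(g^2)\ge-\frac1{12\pi^2}\|g''\|^2-C_J\|g'\|^2\qquad(g\in H^2\text{ real},\ \operatorname{supp}g\subset J). \tag{14}$$

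## 5. States that saturate the constant

**Proposition 7.** *Let $u$ be a diffeomorphism of $\mathbb R$ equal to the identity outside a compact set, with Schwarzian derivative $S$. Put*
$$\varrho_u=\frac{7S^2-2S''}{240\pi^2}.$$
*Let $t_0\in I$, let $B\subset\mathbb R$ be compact, and let $\delta>0$. For all sufficiently small $\lambda>0$ there is a Hadamard state $\omega_\lambda$ with*
$$\sup_{t\in B}\big|\lambda^4\rho_{\omega_\lambda}(t_0+\lambda t)-\varrho_u(t)\big|<\delta .$$
*In the massless flat case one may take $\lambda=1$.*

*Proof.* We produce the profile $\varrho_u$ in a one-dimensional model, approximate it by a finite-rank perturbation, and transfer that perturbation to $M$.

**Step 1: finite-rank perturbations of the reference state.** The field algebra is the CAR algebra over the Hilbert space $\mathfrak h$ obtained from test spinors with the inner product given by the anticommutator. Write its generators as $a(v)$, antilinear in $v$, with $\{a(v),a(v')^*\}=\langle v,v'\rangle$. Every operator $0\le N'\le1$ on $\mathfrak h$ defines a gauge-invariant quasifree state with $\omega_{N'}(a(v')^*a(v))=\langle v,N'v'\rangle$.

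Define $N$ by $\omega_0(a(v')^*a(v))=\langle v,Nv'\rangle$. The kernel $\omega_0(\Psi\Psi)$ is antisymmetric, so its wave-front set is invariant under exchange of the arguments. By (H1) it is therefore empty. Thus $\omega_N$ is Hadamard. It has the same $W^\pm$ as $\omega_0$, so $\rho_{\omega_N}=0$.

The field can be smeared on $\gamma$ itself. A source $\phi\,\delta_\gamma$, with $\phi\in C_c^\infty(I;\mathbb C^4)$, has wave-front set conormal to $\gamma$, and so contains only spacelike covectors. By (H1), the two-point functions have nonzero null covectors in both slots. Approximate the source by test sections as in [13, Theorem 8.2.3]. Continuity of the pairing under this wave-front condition shows that the approximants are Cauchy in $\mathfrak h$. We obtain a linear map $V:C_c^\infty(I;\mathbb C^4)\to\mathfrak h$ with
$$a(V\phi)=\sum_A\int\overline{\phi_A}\,\psi_A\,dt,\qquad V^*V=W^++W^-,\qquad V^*NV=W^- .$$
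Here $V^*$ is the distribution-valued adjoint. By [13, Theorem 8.2.13] and the same wave-front condition, the vectors $V\phi$ and $NV\phi$ pair with test spinors through smooth sections on all of $M$.

Let $e:\mathbb C^d\to\mathfrak h$ be an isometry with range in that of $V$, and let $1+Z$ be a unitary $d\times d$ matrix. Then $U=1+eZe^*$ is unitary. The operator $N'=UNU^*$ satisfies $0\le N'\le1$ and
$$N'-N=eZ(Ne)^*+(Ne)Z^*e^*+eZ(e^*Ne)Z^*e^* . \tag{15}$$
This has a smooth kernel on $M\times M$, so $\omega_{N'}$ is Hadamard by (H1). Its kernel $K$ is the matrix trace of the kernel of $V^*(N'-N)V$.

**Step 2: the model.** Let $P$ be the Hardy projection on $L^2(\mathbb R)$ with kernel $\frac{i}{2\pi(x+i0)}$. Put
$$\mathfrak h_\flat=L^2(\mathbb R)\otimes\mathbb C^4,\qquad N_\flat=P\otimes1_4,\qquad V_\flat\phi=(2\pi)^{-1/2}\phi' .$$
By Plancherel, $V_\flat^*V_\flat=W_\flat^++W_\flat^-$ and $V_\flat^*N_\flat V_\flat=W_\flat^-$. Replacing $P$ by $P+X$ gives the kernel $K=\frac2\pi\partial_t\partial_sX$. Formula (6) assigns to it the density
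$$\varrho[X]=\frac{2i}\pi\,\partial_x\partial_t\partial_sX\big|_{x=0}.$$

Let $P_u$ be the conjugate of $P$ by the unitary $\phi\mapsto\sqrt{u'}\,\phi\circ u$. By (10), the kernel of $P_u-P$ is
$$\frac i{2\pi}\,\frac{\sqrt R-1}x=\frac i{2\pi}\Big[\frac S{12}x+\Big(\frac{7S^2}{1440}+\frac{S''}{480}\Big)x^3+O(x^5)\Big]. \tag{16}$$
Since $\partial_t\partial_s=\frac14\partial_T^2-\partial_x^2$,
$$\varrho[P_u-P]=-\frac1{\pi^2}\Big[\frac{S''}{48}-6\Big(\frac{7S^2}{1440}+\frac{S''}{480}\Big)\Big]=\varrho_u .$$

**Step 3: finite-rank approximation in the model.** Let $\Lambda=(1-\partial_t^2)^{3/2}$. Let $\mathcal A$ be the space of operators with finite Hilbert–Schmidt norm $\|X\|_{\mathcal A}=\|\Lambda X\Lambda\|_{\rm HS}$. It is a Banach $*$-algebra, and multiplication by $P$ on either side is bounded on it. Sobolev embedding in each variable gives
$$\|\varrho[X]\|_\infty\le C\|X\|_{\mathcal A}. \tag{17}$$

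For $0\le\theta\le1$, put $u_\theta=\theta u+(1-\theta)\,\mathrm{id}$ and $P_\theta=P_{u_\theta}$. By the left side of (16), the kernel of $P_\theta-P$ is smooth in $(\theta,t,s)$. It vanishes when both $t$ and $s$ lie outside a fixed compact interval. The kernel and all its derivatives are $O((1+|t|+|s|)^{-1})$, uniformly in $\theta$, and so are square integrable on the remaining two strips. Thus $\theta\mapsto P_\theta-P$ is $C^1$ with values in $\mathcal A$.

We now use Kato's transport of projections [14, §II.4.2]. The operators $Y_\theta=[\dot P_\theta,P_\theta]$ are skew-adjoint and continuous in $\mathcal A$, and $\dot P_\theta=[Y_\theta,P_\theta]$. The solution of $\dot U_\theta=Y_\theta U_\theta$, $U_0=1$, is therefore unitary, lies in $1+\mathcal A$, and satisfies $U_1PU_1^*=P_u$.

Derivatives of test functions are dense in $H^3(\mathbb R)$, since a vector orthogonal to all of them has Fourier transform supported at $0$. Choose increasing finite-dimensional spaces $\mathcal D_n$ of such derivatives whose union is dense in $H^3$. Let $\Pi_n$ be the orthogonal projection of $L^2$ onto $\Lambda\mathcal D_n$, and put
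$$Y_\theta^{(n)}=\Lambda^{-1}\Pi_n(\Lambda Y_\theta\Lambda)\Pi_n\Lambda^{-1}.$$
These operators are skew-adjoint with range in $\mathcal D_n$. Since $\Pi_n\to1$ strongly, they converge to $Y_\theta$ in $\mathcal A$, uniformly in $\theta$.

The corresponding solutions $U_1^{(n)}$ are unitary and equal the identity on $\mathcal D_n^\perp$. By Gronwall's inequality they converge to $U_1$ in $1+\mathcal A$. By (17), we can fix $n$ so that $X=U_1^{(n)}PU_1^{(n)*}-P$ satisfies
$$\|\varrho[X]-\varrho_u\|_\infty<\delta/2. \tag{18}$$

**Step 4: transfer to $M$.** Choose a linear map $\Phi:\mathbb C^d\to C_c^\infty(\mathbb R;\mathbb C^4)$ such that $e_\flat=V_\flat\Phi$ is an isometry onto $\mathcal D_n\otimes\mathbb C^4$. Write $U_1^{(n)}\otimes1_4=1+e_\flat Ze_\flat^*$, so that $1+Z$ is unitary. For small $\lambda$ define
$$V_\lambda\phi=V\big(\lambda^{1/2}\phi((\,\cdot-t_0)/\lambda)\big).$$
Then $V_\lambda^*V_\lambda=W_\lambda^++W_\lambda^-$ and $V_\lambda^*NV_\lambda=W_\lambda^-$.

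By Lemma 4(ii), the Gram matrix $\mathsf G_\lambda=(V_\lambda\Phi)^*(V_\lambda\Phi)$ tends to $1$. So $e_\lambda=V_\lambda\Phi\,\mathsf G_\lambda^{-1/2}$ is an isometry for small $\lambda$. Let $N_\lambda'$ and $\omega_\lambda$ be the operator and the Hadamard state obtained from $e_\lambda$ and $Z$ in Step 1.

By (15), the kernel of $V_\lambda^*(N_\lambda'-N)V_\lambda$ is a fixed finite sum of products of the following quantities and their adjoints:
$$V_\lambda^*e_\lambda=(W_\lambda^++W_\lambda^-)\Phi\,\mathsf G_\lambda^{-1/2},\qquad V_\lambda^*Ne_\lambda=W_\lambda^-\Phi\,\mathsf G_\lambda^{-1/2},$$
$$e_\lambda^*Ne_\lambda=\mathsf G_\lambda^{-1/2}\Phi^*W_\lambda^-\Phi\,\mathsf G_\lambda^{-1/2}.$$
By Lemma 4(ii), all three converge to their counterparts in the model, the first two in $C^1$ on compact sets.

The matrix trace of this kernel is $\lambda^3K(t_0+\lambda t,t_0+\lambda s)$. Applying (6), we find that $\lambda^4\rho_{\omega_\lambda}(t_0+\lambda t)\to\varrho[X](t)$ uniformly on $B$. With (18), this proves the first assertion.

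In the massless flat case $W^\pm=W^\pm_\flat$, so the three quantities equal their model counterparts already at $\lambda=1$. ∎

### Proof of Theorem 1(c)

Fix $c<c_*$ and a nonzero $\chi\in C_c^\infty(\mathbb R)$ with $\chi\ge0$. Let
$$g(t)=t^{3/2}\chi\Big(\frac{\log t}n\Big)\quad(t>0),\qquad g(t)=0\quad(t\le0).$$
Then $0\le g\in C_c^\infty(0,\infty)$, and
$$\int\frac{g^2}{t^4}\,dt=n\|\chi\|^2,\qquad \|g''\|^2=n\Big\|\frac34\chi+\frac2n\chi'+\frac1{n^2}\chi''\Big\|^2 .$$
The ratio of the first quantity to the second tends to $16/9$ as $n\to\infty$.

Choose a diffeomorphism $u$ of $\mathbb R$ that equals $\log t$ near $\operatorname{supp}g$ and is the identity outside a compact set. Near $\operatorname{supp}g$ we have $S=1/(2t^2)$, so
$$\varrho_u=\frac{\frac74-6}{240\pi^2t^4}=-\frac{17}{960\pi^2t^4}.$$
Since $\frac{17}{960\pi^2}\cdot\frac{16}9=c_*$, we can fix $n$ so large that $\int g^2\varrho_u<-c\|g''\|^2$.

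Take $t_0$ in the interior of $J$ and put $g_\lambda(t)=\lambda^{3/2}g((t-t_0)/\lambda)$. For small $\lambda$ it is supported in $J$, with $\|g_\lambda''\|=\|g''\|$ and $\|g_\lambda'\|=\lambda\|g'\|$. For any Hadamard state,
$$\int g_\lambda^2\rho_\omega\,dt=\int g(t)^2\,\lambda^4\rho_\omega(t_0+\lambda t)\,dt .$$
Proposition 7 therefore gives
$$\limsup_{\lambda\downarrow0}E(g_\lambda^2)\le\int g^2\varrho_u\,dt<-c\|g''\|^2 .$$
On the other hand, $-c\|g_\lambda''\|^2-C_J\|g_\lambda'\|^2\to-c\|g''\|^2$ for every $C_J$. So (2), with $c$ in place of $c_*$, fails for small $\lambda$. ∎

## 6. Proof of Theorem 3

By a theorem of Fefferman and Phong [15], proved in detail in [16], a nonnegative compactly supported $C^{3,1}$ function $f$ is a finite sum $\sum_jg_j^2$ with real $g_j\in C^{1,1}$. Each $g_j$ vanishes outside $\operatorname{supp}f$, so it lies in $H^2$ and has compact support in $I$. By (14),
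$$E(f)\ge\sum_jE(g_j^2)>-\infty .$$

For the counterexample, take $g$ and $u$ from the proof of Theorem 1(c). After an affine change of variable, both $g$ and $u-\mathrm{id}$ are supported in $(0,1)$, and $\int g^2\varrho_u=-\eta$ for some $\eta>0$.

Let $[t_j,t_j+\ell_j]$, $j\ge2$, be consecutive intervals of lengths $\ell_j=1/(j\log^2j)$. Their union is bounded. Define
$$f(t)=\sum_{j\ge2}\ell_j^4\,(\log j)\;g\Big(\frac{t-t_j}{\ell_j}\Big)^2 .$$
The summands have disjoint supports. For each $\alpha<1$, the $C^{3,\alpha}$ norm of the $j$th summand is $O(\ell_j^{1-\alpha}\log j)$, which tends to zero. Hence $f\in C^{3,\alpha}$ for every $\alpha<1$.

Let $u_n$ be the affinely rescaled copy of $u$ on each interval with $j\le n$, and the identity elsewhere. On the $j$th of these intervals, $\varrho_{u_n}(t)=\ell_j^{-4}\varrho_u((t-t_j)/\ell_j)$. In the massless flat case, Proposition 7 with $\lambda=1$ and $t_0=0$ gives
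$$E(f)\le\int f\varrho_{u_n}\,dt=-\eta\sum_{j=2}^n\frac1{j\log j}.$$
The sum diverges as $n\to\infty$, so $E(f)=-\infty$. ∎

## References

1. C. J. Fewster and R. Verch, *A quantum weak energy inequality for Dirac fields in curved spacetime*, Commun. Math. Phys. **225** (2002) 331; arXiv:math-ph/0105027.
2. C. J. Fewster and B. Mistry, *Quantum weak energy inequalities for the Dirac field in flat spacetime*, Phys. Rev. D **68** (2003) 105010; arXiv:gr-qc/0307098.
3. S. P. Dawson and C. J. Fewster, *An explicit quantum weak energy inequality for Dirac fields in curved spacetimes*, Class. Quantum Grav. **23** (2006) 6659; arXiv:gr-qc/0604106.
4. C. J. Smith, *An absolute quantum energy inequality for the Dirac field in curved spacetime*, Class. Quantum Grav. **24** (2007) 4733; arXiv:0705.2203.
5. É. É. Flanagan, *Quantum inequalities in two-dimensional Minkowski spacetime*, Phys. Rev. D **56** (1997) 4922.
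6. D. N. Vollick, *Quantum inequalities in curved two-dimensional spacetimes*, Phys. Rev. D **61** (2000) 084022.
7. C. J. Fewster and S. Hollands, *Quantum energy inequalities in two-dimensional conformal field theory*, Rev. Math. Phys. **17** (2005) 577.
8. C. J. Fewster and J. Thompson, *Quantum energy inequalities along stationary worldlines*, Class. Quantum Grav. **40** (2023) 175008.
9. C. J. Fewster and D. Lomax Ford, *Quantum energy inequalities with a twist: rotating frames along stationary worldlines*, arXiv:2610.14927 (2026).
10. H. Sahlmann and R. Verch, *Microlocal spectrum condition and Hadamard form for vector-valued quantum fields in curved spacetime*, Rev. Math. Phys. **13** (2001) 1203.
11. C. Dappiaggi, T.-P. Hack and N. Pinamonti, *The extended algebra of observables for Dirac fields and the trace anomaly of their stress-energy tensor*, Rev. Math. Phys. **21** (2009) 1241.
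12. C. J. Fewster, *A general worldline quantum inequality*, Class. Quantum Grav. **17** (2000) 1897.
13. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
14. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
15. C. Fefferman and D. H. Phong, *On positivity of pseudo-differential operators*, Proc. Natl. Acad. Sci. USA **75** (1978) 4673.
16. P. Guan, *$C^2$ a priori estimates for degenerate Monge–Ampère equations*, Duke Math. J. **86** (1997) 323.
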